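# Tight Bounds on the Resilience of Variational Quantum Algorithms to Leakage Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leakage out of the qubit subspace has been observed numerically to lower the expressibility and accuracy of variational quantum algorithms (VQAs), increasingly so with depth. Here we analyze the same transmon model for any number of qubits. For random parameters, we prove that leakage leaves an expressibility gap that no depth removes. For suitably chosen parameters, the damage can be undone completely. Three leaky CZ gates and single-qubit rotations form an exact CZ gate at every leakage probability $L$, whereas two do not suffice. Every noiseless loss landscape is therefore reproduced exactly with three times as many gates. We then let the leakage phase $\phi$ fluctuate from gate to gate. For $L\le 3/16$, the optimal worst-case infidelity of reproducing an $N$-gate circuit with $M\ge3N$ leaky gates, without measurement or reset, is $\Theta(\min\{1,L(1-|\mathbb Ee^{i\phi}|^2)N^2/M\})$. Only the incoherent part of leakage limits the attainable accuracy, and its effect falls as the gate budget grows.

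## I. Introduction

VQAs are designed for processors without error correction, so their value depends on how much noise they tolerate. For noise within the qubit subspace there is a rigorous theory, covering the stability of optimal parameters, barren plateaus and the loss of effective depth [1–3]. Much less is known about leakage. Ding *et al.* [4] simulated hardware-efficient circuits of up to nine qubits with leaky CZ gates. They found that expressibility, data fitting and classification deteriorate with leakage probability and depth, and concluded that leakage has to be suppressed before VQAs can be useful. On the other hand, simulations with pulse-level control show that higher levels can help a VQA [5]. Neither observation determines what a circuit of fixed leaky gates can achieve.

Cancelling leakage by interference is an established idea. It is used in the design of flux pulses [6,7]. For a single qubit, there are three-pulse sequences that remove leakage to leading order [8] or exactly [9], using tunable pulse parameters. Closest to our setting, Setser and Kestner [10] numerically optimized single-qubit rotations between slices of an entangling gate. For a more general error model, they reduced errors from about 10% to about 1%. A second relevant idea is the Zeno effect, which keeps a system away from a dangerous state [11] and can generate entangling gates [12]. Lin and Lin [13] showed that such avoidance has a quadratic cost in a query model where one failure ends the computation.

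In this paper, we determine the resilience of VQAs in the model of Ref. [4]. We first prove that the expressibility loss persists at every system size and arbitrarily large depth. Next, we show that a fixed leaky gate can be made exact with a threefold overhead, which is optimal for gate-by-gate replacement. Finally, we allow any distribution of the leakage phase and obtain matching upper and lower bounds on the attainable infidelity. The lower bound allows leaked population to return and interfere. All results are analytical.

## II. Theoretical Analysis

In this section, we specify the noise model and the measures of performance.

### A. Leakage Error in Two-Qubit Gates

Each site has levels $|0\rangle,|1\rangle,|2\rangle$. Single-qubit gates are noiseless and leave $|2\rangle$ unchanged. We write $R_y(t)=e^{-itY/2}$ and $R_z(t)=e^{-itZ/2}$. At readout, $|2\rangle$ is reported as 0 with probability $\beta$ and as 1 otherwise.

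A CZ gate on the ordered pair $(a,b)$ is accompanied by an exchange between $|11\rangle$ and $|02\rangle$ [4,14]. Let $P$ project onto these two states, and put $c=\sqrt{1-4L}$ and $s=\sqrt{4L}$. Combining the exchange with the sign flip of $|11\rangle$ gives

$$G_\phi=(1-P)+\begin{pmatrix}-c&se^{-i\phi}\\ se^{i\phi}&c\end{pmatrix},\tag{1}$$

where the matrix is in the basis $|11\rangle,|02\rangle$. Reference [4] takes $\phi=0$. The ideal gate is $\mathrm{CZ}=1-2|11\rangle\langle11|$.

Our starting point is that $G_\phi$ is a reflection. Put $h=\sqrt{(1-c)/2}$ and $|e\rangle=-e^{i\phi}|02\rangle$. For a qubit state $|\alpha\rangle$, define

$$|v_\alpha\rangle=\sqrt{1-h^2}\,|1\rangle|\alpha\rangle+h|e\rangle,\qquad R_\alpha=1-2|v_\alpha\rangle\langle v_\alpha|.\tag{2}$$

Then $G_\phi=R_\alpha$ for $|\alpha\rangle=|1\rangle$. If a rotation $u$ of site $b$ maps $|1\rangle$ to $|\alpha\rangle$, then $R_\alpha=uG_\phi u^\dagger$. Thus every $R_\alpha$ costs one leaky gate.

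More generally, we let each gate draw $\phi$ independently from a fixed distribution, and define

$$\eta=\mathbb E e^{i\phi},\qquad L_{\rm inc}=L(1-|\eta|^2).$$

A fixed phase gives $L_{\rm inc}=0$, and a uniformly random phase gives $L_{\rm inc}=L$.

### B. The Performance Measures for VQAs with Leakage Error

The output of an $n$-qubit circuit is a probability vector $p$ with $2^n$ entries. Let $F_U$ be its distribution under random parameters, and let $F_{\rm uniform}$ be the uniform distribution on the simplex. The expressibility of Ref. [4] is

$$\mathrm{Expr}_2=-\mathrm{MMD}(F_U,F_{\rm uniform}).$$

The maximum mean discrepancy (MMD) is the distance between mean embeddings for the kernel $e^{-\gamma\|p-q\|^2}$, with $\gamma=25$ in Ref. [4]. We evaluate the kernel on full probability vectors. On the simplex, the MMD is weakly continuous and vanishes only for equal distributions [15].

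The data-fitting loss is $f(p,q)=1-(\sum_x\sqrt{p_xq_x})^2$. We also use the infidelity $\epsilon=1-\langle\psi|\rho|\psi\rangle$ between the ideal state $\psi$ and the actual state $\rho$. Fidelity does not decrease under readout, so the ideal and actual outputs satisfy $f\le\epsilon$ for every $\beta$.

Finally, consider a noiseless circuit with $N$ CZ gates acting on $|0\cdots0\rangle$. Take the least infidelity with which its output can be prepared from single-qubit gates and at most $M$ leaky gates. Any connectivity and any number of auxiliary sites are allowed. Auxiliary sites start in $|0\rangle$, and the target requires them to end in $|0\rangle$. There is no intermediate measurement or reset. We write $\epsilon^*(N,M)$ for the worst case over all such noiseless circuits, of any width.

## III. Analytical Results

### A. Expressibility Estimation

We first consider random parameters. Number the sites so that $a<b$ in every gate, as is possible when the higher-frequency transmon is the one that leaks. We treat two hardware-efficient ansätze:

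- **Dressed circuits.** The graph and the gate order are arbitrary, and each gate is preceded by random rotations of its two sites.
- **The CNOT chain.** Each layer applies random rotations to all sites and then CNOT gates on $(1,2),(2,3),\dots$ in this order. Each CNOT is $G_\phi$ conjugated by a Hadamard gate on $b$.

Both start unleaked and end with random rotations of all sites. The rotations are independent. They are either Haar distributed on $SU(2)$, or of the form $R_zR_yR_z$ with angles uniform over the full period $[0,4\pi)$.

Let $m_j$ count the gates whose second site is $j$. Let $\ell_j$ be the mean final population of $|2\rangle$ at site $j$, and let $\bar\ell=\frac1n\sum_j\ell_j$.

**Result 1.** *For every $n$, depth, $L$ and phase distribution,*

$$\tfrac29\left[1-(1-3L)^{m_j}\right]\le\ell_j\le\tfrac13\left[1-(1-3L)^{m_j}\right],\tag{3}$$

$$\mathrm{Expr}_2\le-\frac{|1-2\beta|\,\bar\ell-\gamma2^{-n}}{\sqrt{1+2^n/(2\gamma n)}}.\tag{4}$$

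*Suppose also that $n\ge2$, $L>0$, $\beta\ne1/2$, and that one layer on a connected graph is repeated $d$ times with independent parameters. Then $\mathrm{Expr}_2$ stays below a negative constant for all $d\ge1$, while its noiseless value tends to zero as $d\to\infty$.*

*Leaked population.* On average, a random rotation measures whether its site is leaked. It then prepares $|2\rangle$ or the maximally mixed qubit state accordingly. In a dressed circuit, the pattern of leaked sites is therefore a Markov chain, as in leakage benchmarking [16,17]. A gate never changes the status of $a$, and it does nothing if $a$ is leaked. Otherwise an unleaked $b$ leaks with probability $s^2/4=L$, and a leaked $b$ returns with probability $s^2/2=2L$.

The CNOT chain has the same transition probabilities. They require only that $b$ is freshly averaged and that an unleaked $a$ has equal populations of $|0\rangle$ and $|1\rangle$. This is clear for the first gate of a layer. For later gates, $a$ was the target of the preceding gate, and its status may be measured at that point because the rest of the layer conserves it. Since $G_\phi$ commutes with the projector onto $|0\rangle$ of its target, it creates no coherence between $|0\rangle$ and $|1\rangle$ there. The closing Hadamard gate thus equalizes the two populations.

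Equivalently, whenever $a$ is unleaked, the status of $b$ is redrawn with probability $3L$, and the new status is "leaked" with probability $1/3$. The history of the sites below $j$ is independent of the draws at $j$. Hence

$$\ell_j=\tfrac13\,\mathbb E\left[1-(1-3L)^{K_j}\right],$$

where $K_j\le m_j$ counts the gates on $j$ with an unleaked first site. This gives the upper bound in Eq. (3). The same formula shows that no site is ever leaked with probability above $1/3$, so $\mathbb EK_j\ge2m_j/3$. Concavity gives $1-(1-3L)^K\ge(K/m_j)[1-(1-3L)^{m_j}]$, and the lower bound follows.

*The MMD bound.* Let $y$ be $p$ minus the uniform vector, and let $g=e^{-\gamma\|y\|^2}$. The kernel equals $g(y)g(y')e^{2\gamma y\cdot y'}$. Each term in the expansion of the last exponential is a positive kernel. Keeping the first two terms gives

$$\mathrm{MMD}^2\ge(Dg)^2+2\gamma\|D(gy)\|^2,$$

where $D$ denotes the expectation under $F_U$ minus that under $F_{\rm uniform}$.

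The mean magnetization is $Z(p)=\nu\cdot y$, with $\nu_x=\frac1n\sum_j(-1)^{x_j}$. It satisfies $|Z|\le1$ and $\|\nu\|^2=2^n/n$. Under $F_U$, its expectation is $(2\beta-1)\bar\ell$. Under $F_{\rm uniform}$, symmetry gives $\mathbb E(gZ)=0$, and

$$\mathbb E(1-g)\le\gamma\,\mathbb E\|y\|^2=\gamma\frac{2^n-1}{2^n(2^n+1)}\le\gamma2^{-n}.$$

Writing $Z=gZ+(1-g)Z$, we obtain

$$|1-2\beta|\bar\ell\le\|\nu\|\,\|D(gy)\|+|Dg|+\gamma2^{-n}.$$

The Cauchy–Schwarz inequality now gives Eq. (4).

*The gap.* Equation (3) implies $|\mathbb EZ|\ge2L|1-2\beta|/(3n)$ at every depth. The distributions obeying this inequality form a weakly compact set that excludes $F_{\rm uniform}$. Their MMD from it therefore has a positive minimum.

For the noiseless limit we use the Kawada–Itô theorem [18]. It states that a random walk on a compact group converges weakly to Haar measure if its support generates a dense subgroup and lies in no coset of a proper closed normal subgroup. The second condition holds because $PU(2^n)$ is simple and the support is not a single point.

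For the first condition, let $H$ be the closed group generated by the support. It contains the layer $W$ with trivial rotations. It also contains $W_<^\dagger uW_<$ for each trainable rotation $u$, where $W_<$ is the product of the preceding fixed gates, and in particular all single-qubit rotations. For the chain, $W^\dagger X_jW=X_jX_{j+1}$ supplies a coupling on each edge. For a dressed circuit, suppose that $H$ contains all CZ gates before the one on $(a,b)$. The next rotation of $b$, in this layer or the following one, then gives $\mathrm{CZ}\,e^{itX_b}\mathrm{CZ}=e^{itZ_aX_b}\in H$, so $H$ contains this CZ as well. In both cases $H=PU(2^n)$ by connectedness. The output probabilities of a Haar-random state are uniform on the simplex, which completes the proof. ∎

### B. Data Fitting and Data Classification

Result 1 concerns typical parameters, while a learning task requires only one good choice. We now take $\phi$ fixed, as in Ref. [4].

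**Result 2.**

*(a) For every $L\in[0,1/4]$, let $\cos\vartheta=c/(1+c)$. With all rotations acting on site $b$,*

$$\mathrm{CZ}=R_y(-\vartheta-\pi)\,G_\phi\,R_y(2\vartheta)\,G_\phi\,R_y(-2\vartheta)\,G_\phi\,R_y(\vartheta+\pi).\tag{5}$$

*(b) For $0<L\le2/9$, three leaky gates realize every controlled-phase gate exactly on the qubit subspace.*

*(c) For $0<L<1/4$, no sequence on two sites with at most two leaky gates is both leakage-free and entangling.*

*The CZ gate.* Let $|\alpha_\pm\rangle=R_y(\pm\vartheta-\pi)|1\rangle=\cos\frac\vartheta2|0\rangle\pm\sin\frac\vartheta2|1\rangle$. Write $v_\pm$ and $R_\pm$ for the corresponding objects in Eq. (2). The right side of Eq. (5) is $R_-R_+R_-$, which is the reflection along $R_-v_+$. We have

$$\langle v_-|v_+\rangle=\frac{1+c}2\cos\vartheta+\frac{1-c}2=\frac12 .$$

Therefore $R_-v_+=v_+-v_-$. The components along $|e\rangle$ and $|10\rangle$ cancel in this difference, leaving the unit vector $|11\rangle$. The reflection along it is CZ.

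*Controlled-phase gates.* All $R_\alpha$ act trivially outside $\mathcal K=\mathrm{span}\{|10\rangle,|11\rangle,|e\rangle\}$, so we work in $\mathcal K$. Note that $R_\alpha|e\rangle=c|e\rangle-s|1\rangle|\alpha\rangle$.

For $x\in[0,1/2]$, put $y=\sin(\mu/2)=(1-c)x/c$ and $\omega=e^{i\mu}$. This is possible because $c\ge1/3$. Choose qubit states with

$$\langle\alpha_2|\alpha_1\rangle=c(\omega-c)/s^2 .$$

They exist because the squared modulus of the right side is $(c^2+4cx^2)/(1+c)^2\le1$.

For $A=R_{\alpha_2}R_{\alpha_1}$ we get $\langle e|A|e\rangle=c^2+s^2\langle\alpha_2|\alpha_1\rangle=c\omega$. Hence $A|e\rangle=\omega R_{\alpha_3}|e\rangle$ for some $\alpha_3$. The product $R_{\alpha_3}A$ has $|e\rangle$ as an eigenvector with eigenvalue $\omega$. It is thus a leakage-free controlled-$V$ gate for some $V\in U(2)$.

It remains to compute $\operatorname{tr}V$. From $2\langle v_{\alpha_2}|v_{\alpha_1}\rangle=(1-2c+c\omega)/(1-c)$, we find

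$$\tau:=\operatorname{tr}A=4|\langle v_{\alpha_2}|v_{\alpha_1}\rangle|^2-1=4(2c-1)x^2/c .$$

Since $A\in SU(3)$ has real trace, the Cayley–Hamilton theorem gives $A^2=\tau A-\tau+A^\dagger$. Using this and $v_{\alpha_3}=(1-\bar\omega A)|e\rangle/(2h)$,

$$\operatorname{tr}V=\tau-2\langle v_{\alpha_3}|A|v_{\alpha_3}\rangle-\omega=\frac{\tau(1-\bar\omega)-c(\omega-\bar\omega^2)}{1-c}.$$

Consequently,

$$e^{i\mu/2}\operatorname{tr}V=\frac{2i\,[\tau y-c(3y-4y^3)]}{1-c}=2i(4x^3-3x).$$

As $x$ runs over $[0,1/2]$, $|\operatorname{tr}V|$ covers $[0,2]$. Every relative phase of the eigenvalues of $V$ therefore occurs. Rotations of $b$ diagonalize $V$, and an $R_z$ on $a$ removes its overall phase.

*Optimality.* Let $\mathcal C$ be the qubit subspace. One gate leaks, since $G_\phi\mathcal C\ne\mathcal C$. Suppose that $G_\phi SG_\phi$ preserves $\mathcal C$, where $S$ is a product of single-qubit gates. Since $G_\phi^2=1$, $S$ preserves both $\mathcal C$ and $G_\phi\mathcal C$. It then preserves their intersection $\mathrm{span}\{|00\rangle,|01\rangle,|10\rangle\}$, so $|11\rangle$ and $G_\phi|11\rangle$ are eigenvectors of $S$. Their overlap is $-c\ne0$, so their eigenvalues agree. Hence $G_\phi SG_\phi=S$ on $\mathcal C$, which is not entangling. ∎

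Substituting Eq. (5) for each CZ gate reproduces a noiseless VQA for all parameters and all inputs. Its expressibility, fitting loss, classification scores and gradients are then exactly the noiseless ones. The inserted angles do not depend on $\phi$, the data or the trainable parameters. For circuits of $ZZ$ rotations, which generically cost two ideal CZ gates each, part (b) lowers the overhead to $3/2$. For two qubits with general single-qubit layers, the ansatz need not even change form: the leaky ansatz of depth $3d$ contains the noiseless one of depth $d$.

The construction tolerates two departures from the model. First, the sequences never leave the span of $\mathcal C$ and $|02\rangle$, so the action of the gate on other leaked states is irrelevant. A known extra phase on $|02\rangle$ can be cancelled by an $R_z$ on $a$ before each gate. This leaves only a phase on $\mathrm{span}\{|00\rangle,|01\rangle\}$, which a final $R_z$ removes.

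Second, $L$ need not be known precisely. If $\vartheta$ is computed from $c_0$ instead of $c$, the $|e\rangle$ component of $R_-v_+$ is $h(c-c_0)/(1+c_0)$. The uncalibrated choice $c_0=1$, $\vartheta=\pi/3$, thus gives another reflection of the form (2), with $h$ replaced by $h^3$ up to sign. Since $L=h^2(1-h^2)$, the typical value $L=1.25\times10^{-3}$ becomes about $2\times10^{-9}$. This cubic suppression resembles Grover's fixed-point search [19].

### C. State Preparation with a Fluctuating Leakage Phase

Exact cancellation relies on a stable phase. We next determine what is attainable for an arbitrary phase distribution with known $\eta$.

**Result 3.** *Let $L\le3/16$.*

*(a) Any circuit with $N$ CZ gates can be reproduced, on every input, with infidelity at most $16L_{\rm inc}N$ using $3N$ leaky gates. For every integer $k\ge1$, it can also be reproduced with infidelity at most $80L_{\rm inc}N/k$ using $20kN$ leaky gates and one auxiliary qubit coupled to the data qubits.*

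*(b) Let a pure $n$-qubit target have maximally mixed single-qubit marginals. Every preparation with at most $M$ leaky gates, under the rules of Sec. II B, has infidelity at least $\min\{1/25,\ L_{\rm inc}n^2/(440M)\}$.*

*Consequently, for all $M\ge3N$,*

$$\min\left\{\frac1{25},\frac{L_{\rm inc}N^2}{110M}\right\}\le\epsilon^*(N,M)\le3200\,\frac{L_{\rm inc}N^2}{M}.\tag{6}$$

The left inequality is part (b) for $N$ Bell pairs. The right inequality is part (a), using $3N$ gates when $M<20N$ and $k=\lfloor M/20N\rfloor$ otherwise.

#### 1. The upper bound

Let $r=\sqrt{1-4L_{\rm inc}}\ge c\ge1/2$. Averaging Eq. (1) gives

$$\mathbb EG_\phi=G'\,[1-(1-r)P],\tag{7}$$

where $G'$ is a gate of the form (1) with $c'=c/r$ and phase $\arg\eta$. By convexity, the fidelity is at least the squared modulus of the mean overlap with the target. By independence, the mean overlap is found by replacing each gate with Eq. (7).

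Apply Eq. (5) with the angle appropriate to $G'$. The mean overlap then differs from 1 by at most $3N(1-r)$. Thus $\epsilon\le6N(1-r)\le16L_{\rm inc}N$, which is the first claim. The second claim takes three steps.

*Step 1: confining the error to $P$.* We use a palindromic phase sequence, of the kind familiar from composite pulses [20]. On the range of $P$, $G'=\mathbf n\cdot\boldsymbol\sigma$ and $\mathrm{CZ}=\mathbf z\cdot\boldsymbol\sigma$, where $\mathbf z=(0,0,-1)$ and $\mathbf n\cdot\mathbf z=c'\in[1/2,1]$. Conjugation by $R_z$ on $a$ gives $\mathbf n$ any azimuth. Conjugation by $\mathbf n\cdot\boldsymbol\sigma$ acts on Bloch vectors as $\pi_{\mathbf n}\mathbf m=2(\mathbf n\cdot\mathbf m)\mathbf n-\mathbf m$.

Choose $\mathbf n_2$ and $\mathbf n_3$ whose azimuths differ by $\Delta$, where

$$\cos\Delta=\frac{2c'^2-1}{2c'(1+c')}\in\left[-\tfrac13,\tfrac14\right].$$

Then $\mathbf z\cdot\pi_{\mathbf n_2}\mathbf n_3=2c'^2-1$. As the azimuth of $\mathbf n_1$ varies, $\pi_{\mathbf n_1}\mathbf z$ covers all unit vectors with this component along $\mathbf z$. We can therefore arrange $\pi_{\mathbf n_1}\pi_{\mathbf n_2}\mathbf n_3=\mathbf z$. The five gates with axes $\mathbf n_1,\mathbf n_2,\mathbf n_3,\mathbf n_2,\mathbf n_1$ then multiply to CZ. All of them commute with $P$, so the mean of the noisy sequence is

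$$\mathrm{CZ}\,(1-\kappa P),\qquad\kappa=1-r^5.\tag{8}$$

*Step 2: avoiding $P$.* We combine the Zeno idea [11–13] with a uniformly controlled rotation [21]. Let the auxiliary qubit be $\cos t|0\rangle+\sin t|1\rangle$, initially with $t=0$, and let $\delta=\pi/(4k)$. One round couples it by CZ gates to $a,b,a,b$ in turn. Before each gate, a rotation advances $t$ by $\delta$.

Let $z_a,z_b=\pm1$ be the $Z$ eigenvalues of the data qubits. A CZ with $a$ maps $t$ to $z_at$, and similarly for $b$. One round therefore maps $t$ to $t+\delta(1+z_a)(1+z_b)$. After $k$ rounds the auxiliary qubit is back in $|0\rangle$, with a minus sign exactly when the data are $00$. This is CZ up to single-qubit gates.

For data $00$, no gate meets the state $|11\rangle$. For the other data values, each round starts at $t=0$. The gates whose data qubit is 1 then meet the angles $(\delta,\delta)$ for $10$, $(2\delta,0)$ for $01$, and $(\delta,0,\delta,0)$ for $11$. Their populations of $|11\rangle$ sum to at most $4\delta^2$ per round. Over the whole noiseless circuit, the populations of $P$ before each gate thus sum to

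$$Q\le4k\delta^2N=\pi^2N/(4k).$$

*Step 3: adding the errors.* Implement each of these $4kN$ gates as in Step 1. The following estimate is a variant of the quantum union bound [22]. We may assume $\kappa>0$.

In the interaction picture of the noiseless circuit, the mean vector obeys $\chi_i=(1-\kappa P_i)\chi_{i-1}$, with $\chi_0=\psi$. The $P_i$ are projectors with $\sum_i\|P_i\psi\|^2=Q$. Let $F=\operatorname{Re}\langle\psi|\chi_{\rm end}\rangle$. Telescoping gives

$$1-F=\kappa\sum_i\operatorname{Re}\langle\psi|P_i|\chi_{i-1}\rangle,$$

$$\kappa(2-\kappa)\sum_i\|P_i\chi_{i-1}\|^2=1-\|\chi_{\rm end}\|^2\le1-F^2 .$$

By the Cauchy–Schwarz inequality, $(1-F)^2\le\frac{\kappa}{2-\kappa}Q(1-F^2)$. Hence $\epsilon\le1-F^2\le\frac{4\kappa}{2-\kappa}Q$. Finally,

$$\frac\kappa{2-\kappa}=\tanh\left(\tfrac52\ln\tfrac1r\right)\le\frac52\,\frac{1-r^2}{1+r^2}\le8L_{\rm inc}.$$

Thus $\epsilon\le8\pi^2L_{\rm inc}N/k\le80L_{\rm inc}N/k$. ∎

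#### 2. The lower bound

Assume $L_{\rm inc}>0$ and $\epsilon\le1/25$, since otherwise there is nothing to prove. We follow one pure state through the circuit and show that every gain in its entanglement costs fidelity.

Let $\Lambda_t$ be the channel of the $t$-th leaky gate together with the single-qubit gates that follow it. Let $\xi_0$ be the product state entering the first leaky gate. Define the unit vector $\xi_t$ as a leading eigenvector in

$$\Lambda_t(|\xi_{t-1}\rangle\langle\xi_{t-1}|)=(1-w_t)|\xi_t\rangle\langle\xi_t|+J_t .$$

Here $J_t\ge0$, $J_t\xi_t=0$ and $\operatorname{tr}J_t=w_t$. Put $w_{\rm tot}=\sum_tw_t$.

*Step 1: the weights $w_t$ are small.* Let $O_t$ be the target projector evolved backwards to just after step $t$. Every channel is a mixture of unitaries, so $O_t$ is a density matrix. Put $\epsilon_t=1-\langle\xi_t|O_t|\xi_t\rangle$, so that $\epsilon_0=\epsilon$. Since $J_t\le w_t(1-|\xi_t\rangle\langle\xi_t|)$,

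$$1-\epsilon_{t-1}\le(1-w_t)(1-\epsilon_t)+w_t\epsilon_t .$$

Equivalently, $1-2\epsilon_{t-1}\le(1-2w_t)(1-2\epsilon_t)$. Also $w_t\le\epsilon_{t-1}$, because $1-w_t$ is the largest eigenvalue. By induction both factors are positive. Multiplying over $t$ yields

$$\epsilon_{\rm end}\le\epsilon,\qquad w_{\rm tot}\le-\tfrac12\ln(1-2\epsilon)\le\tfrac{25}{23}\epsilon .\tag{9}$$

*Step 2: one gate creates little entanglement.* Let $\lambda_j(\xi)$ be the largest eigenvalue of the marginal of $\xi$ at site $j$. It is unchanged by single-site unitaries and is 1-Lipschitz in trace distance. We may therefore ignore the single-qubit gates, and we abbreviate $\xi=\xi_{t-1}$, $\xi'=\xi_t$ and $w=w_t$.

If the gate does not act on $j$, it preserves the marginal at $j$, so $|\lambda_j(\xi')-\lambda_j(\xi)|\le w$. If it does act on $j$, we claim that

$$|\lambda_j(\xi')-\lambda_j(\xi)|\le\tfrac52\sqrt{w/L_{\rm inc}}.\tag{10}$$

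Since $\mathbb E|\langle\xi'|G_\phi|\xi\rangle|^2=1-w$, there is a phase $\phi_0$ with $|\langle\xi'|G_{\phi_0}|\xi\rangle|^2\ge1-w$. It follows that

$$\mathbb E\left[1-|\langle\xi|G_{\phi_0}G_\phi|\xi\rangle|^2\right]\le1-(1-w)^2\le2w.\tag{11}$$

The operator $G_{\phi_0}G_\phi$ equals 1 outside $P$. Inside $P$ it has eigenvalues $e^{\pm i\theta}$, where

$$1-\cos\theta=4L\,[1-\cos(\phi-\phi_0)].$$

Thus $\mathbb E(1-\cos\theta)\ge4L(1-|\eta|)\ge2L_{\rm inc}$. Moreover, $L\le3/16$ gives $\cos\theta\ge-1/2$, and hence $1-\cos2\theta\ge1-\cos\theta$.

For $\theta\ne0$, let $p_1,p_2,p_3$ be the weights of $\xi$ in the three eigenspaces, with eigenphases $\theta_1,\theta_2,\theta_3$. The bracket in Eq. (11) equals

$$\sum_{i,l}p_ip_l\,[1-\cos(\theta_i-\theta_l)]\ge(1-\cos\theta)\left(1-\max_ip_i\right).$$

So for some $\phi$ with $\theta\ne0$, we have $1-\max_ip_i\le w/L_{\rm inc}$. Then $\xi$ is within trace distance $\sqrt{w/L_{\rm inc}}$ of a unit vector $\zeta$ in one eigenspace.

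The gate $G_{\phi_0}$ does not change $\lambda_j(\zeta)$. If $\zeta$ lies outside $P$, the gate fixes it. Otherwise the pair is in a pure state $\alpha_1|11\rangle+\alpha_2|02\rangle$, whose Bloch vector is perpendicular to the axis of $G_{\phi_0}$. The gate maps it to the orthogonal state in $P$, which has the same Schmidt coefficients $|\alpha_1|$ and $|\alpha_2|$.

Comparing $\xi$, $\zeta$, $G_{\phi_0}\zeta$, $G_{\phi_0}\xi$ and $\xi'$ in turn bounds the change in $\lambda_j$ by $2\sqrt{w/L_{\rm inc}}+\sqrt w$. Since $L_{\rm inc}\le1/4$, this proves Eq. (10).

*Step 3: summing over sites.* Initially $\lambda_j=1$. By Eq. (9), each of the $n$ data sites ends with $\lambda_j\le\frac12+\sqrt\epsilon$. Each gate acts on two sites, so

$$n\left(\tfrac12-\sqrt\epsilon\right)\le nw_{\rm tot}+5\sum_t\sqrt{w_t/L_{\rm inc}}\le nw_{\rm tot}+5\sqrt{Mw_{\rm tot}/L_{\rm inc}} .$$

We have $\sqrt\epsilon\le1/5$, $w_{\rm tot}\le1/23$ and $\frac12-\frac15-\frac1{23}>\frac14$. Therefore $w_{\rm tot}\ge L_{\rm inc}n^2/(400M)$, and Eq. (9) gives $\epsilon\ge L_{\rm inc}n^2/(440M)$. ∎

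The proof uses only the unitarity of the single-site gates. The lower bound therefore holds even with full control of each three-level site.

### D. The Impact of Leakage Error on Processors with Different Architectures

Chains, ladders and square lattices are bipartite. Consider a dressed ansatz on such a graph, with the sites of one sublattice always first in each gate, and with every edge used once per layer. The first sites never leak. The remaining sites then evolve independently in the Markov chain of Sec. III A, and the upper bound in Eq. (3) is exact for them:

$$\ell_j=\tfrac13\left[1-(1-3L)^{d\deg(j)}\right].$$

Higher connectivity only speeds up the approach to the same limit $1/3$. This is consistent with the absence of a connectivity advantage in Ref. [4].

The mean output $\bar p$ is a product distribution with biases $b_j=(2\beta-1)\ell_j$. For any joint distribution of $p\sim F_U$ and $q\sim F_{\rm uniform}$, the Cauchy–Schwarz inequality gives

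$$1-\mathbb Ef(p,q)\le\mathbb E\sum_x\sqrt{p_xq_x}\le\sum_x\sqrt{\bar p_x2^{-n}}=\prod_j\frac{\sqrt{1+b_j}+\sqrt{1-b_j}}2\le e^{-\sum_jb_j^2/8}.$$

For $\beta\ne1/2$ and fixed $Ld>0$, random outputs are thus exponentially close to orthogonal to uniform targets as $n$ grows, however the two are paired. In contrast, Eq. (5) uses only the edge on which the gate already acts. With a stable phase, it restores the noiseless performance of every architecture, including any advantage from connectivity.

## IV. Conclusion

The vulnerability reported in Ref. [4] is a provable feature of randomly parameterized circuits, but it does not limit what the same leaky gates can compute. In that model, tripling the number of two-qubit gates removes the error exactly. When the phase fluctuates, Eq. (6) gives the optimal worst-case error up to constant factors. At small error $\epsilon$, the necessary and sufficient number of gates scales as $N+L_{\rm inc}N^2/\epsilon$.

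These statements have a definite scope. Result 1 establishes the expressibility gap at sufficiently large depth, and not at each shallow depth. Results 2 and 3(a) insert gates explicitly, and do not assert that an optimizer finds the cancellation in an unchanged ansatz. Result 3(b) concerns state fidelity. It does not cover matching the output distribution alone, or schemes that measure, reset or discard qubits. The constants in Eq. (6) are not optimized. Finally, relaxation and single-qubit errors grow with the gate count, and the best trade-off between them and leakage remains open.
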